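\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\Large\bf Blow-up of Decaying Smooth Solutions to the Compressible Navier--Stokes and Euler Equations without Size Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We prove that the compressible Navier--Stokes equations with constant viscosities have no nontrivial global classical solution with finite mass, energy and moment of inertia in the decay class studied by Rozanova and by Jiu, Wang and Xin. This holds in every dimension, for every adiabatic exponent $\gamma>1$ and for every nonzero admissible viscous stress. It covers the isentropic system, the full system without heat conduction and, when the initial entropy is integrable, the full system with heat conduction. For the Euler equations with $n\ge2$ and $1<\gamma\le2$, we prove that every Sobolev solution with positive mass and finite moment of inertia blows up in finite time. The remaining values of $n$ and $\gamma$ are treated under an additional decay or regularity assumption. None of the results needs compact support, a vacuum region, symmetry, nonzero momentum or a condition on the size of the data.

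\section{Introduction}

A viscous polytropic gas in $\R^n$, $n\ge1$, is described by the system
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv\cT,\\
&\partial_t\cE+\dv((\cE+p)u)=\dv(\cT u)+\cK\Delta\theta
\end{aligned}\right.
\end{equation}
for the density $\rho$, the velocity $u$ and the pressure $p$. The units of the temperature $\theta$ and the entropy $s$ are chosen so that
\[
p=\rho\theta=e^{s}\rho^\gamma,\qquad \cE=\frac12\rho|u|^2+\frac{p}{\gamma-1},\qquad\gamma>1.
\]
The stress is $\cT=\mu(\nabla u+(\nabla u)^t)+\lambda\dv u\,I$, and the constant coefficients obey
\[
\mu\ge0,\qquad \zeta:=\lambda+\frac{2\mu}{n}\ge0,\qquad\cK\ge0.
\]
We call \eqref{CNS} the system (CNS). Its first two equations with $p=\rho^\gamma$ form the isentropic system (ICNS). The fluid is \emph{viscous} if
\[
\nu:=2\mu+\lambda=\zeta+\frac{2(n-1)}{n}\mu>0.
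\]
If $\nu=0$, then $\cT\equiv0$. The case $\nu=\cK=0$ is the Euler system. With
\[
w=\frac{2\sqrt\gamma}{\gamma-1}\,p^{\frac{\gamma-1}{2\gamma}},\qquad \dot f=\partial_tf+u\cdot\nabla f,
\]
it takes the symmetric hyperbolic form of Makino, Ukai and Kawashima \cite{MUK}:
\begin{equation}\label{Euler}
\dot w+\frac{\gamma-1}{2}w\dv u=0,\qquad e^{-s/\gamma}\dot u+\frac{\gamma-1}{2}w\nabla w=0,\qquad\dot s=0.
\end{equation}
The sound speed is $c=\frac{\gamma-1}{2}e^{s/(2\gamma)}w$. Initial values carry the subscript $0$.

For the Euler equations, Sideris \cite{Sid} proved blow-up for classes of perturbations of a constant state of positive density; see \cite{KWYY} for recent progress on that problem. When the far field is vacuum, nontrivial data with compactly supported density and velocity always blow up \cite{MUK}. Global solutions do exist if the velocity grows linearly at infinity \cite{Se97,Gr}. Serre \cite{Se15} gave a necessary condition for global existence when only the density has compact support. Lei, Du and Zhang \cite{LDZ} allowed noncompact support, for radial data with vacuum at the origin and a large inward momentum. In one dimension, blow-up is known for compressive isentropic data and for strongly compressive data with entropy of finite variation \cite{CYZ,CPZ,CCZ}.

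For viscous fluids, Xin \cite{Xin} excluded global solutions in $H^m$ when $\cK=0$ and the density has compact support. Cho and Jin \cite{CJ} allowed $\cK>0$, and Xin and Yan \cite{XY} replaced compact support by an isolated mass group when $\cK=0$. Special imploding solutions without vacuum have been constructed in \cite{MRRS} and, for the full system, in \cite{GH}.

Two works on general rapidly decaying solutions are closest to ours. Rozanova \cite{Ro} excluded global solutions when $n\ge3$, $\gamma\ge\frac{2n}{n+2}$, $\mu,\zeta>0$ and the total momentum is nonzero. For (CNS) she also assumed that the entropy increases along particle paths at a rate subject to an a priori bound in time. Jiu, Wang and Xin \cite{JWX} considered all dimensions and included the Euler equations. Their Theorems 2.1 and 2.2 assume $\cK=0$, $\gamma\le1+\frac2n$, nonzero momentum, and an inequality between the initial mass, energy and moment of inertia. We will see that no data satisfy this inequality (Proposition \ref{empty}).

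In this paper we remove these restrictions in the viscous case, and we obtain blow-up for the Euler equations from arbitrary Sobolev data of finite moment of inertia when $n\ge2$ and $\gamma\le2$. We start, as \cite{JWX} does, from the decay of the total pressure found by Chemin \cite{Ch} and Xin \cite{Xin}. This decay forces the gas to fill a growing volume, a fact exploited for compactly supported densities in \cite{Xin,Se15}. Our task is to bound that volume from above when there is no vacuum boundary to follow. In a viscous gas, expansion costs dissipation. Rozanova first set dissipation against dispersion; we measure it along the flow, and control it by a renormalized pressure equation or by the entropy production. In an inviscid gas, most of the far field stays almost at rest for a long time, and the inner gas cannot enter it while the solution is smooth.

The results are stated in Section 2. Sections 3, 4 and 5 deal with viscous flow without heat conduction, heat-conducting flow and inviscid flow, respectively.

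\section{Main Results}

Integrals without a domain are taken over $\R^n$. We use the quantities
\begin{equation}\label{quant}
\begin{aligned}
&M=\int\rho\,dx,&&G(t)=\frac12\int\rho|x|^2dx,&&F(t)=\int\rho u\cdot x\,dx,\\
&P(t)=\int p\,dx,&&E_k(t)=\frac12\int\rho|u|^2dx,&&E(t)=E_k(t)+\frac{P(t)}{\gamma-1}.
\end{aligned}
\end{equation}
Throughout the paper $\tau=1+t$, and
\[
J(t)=G-\tau F+\tau^2E=\frac12\int\rho|x-\tau u|^2dx+\frac{\tau^2P}{\gamma-1}.
\]
Our standing assumption on the data is
\begin{equation}\label{data}
0<M<\infty,\qquad G(0)+E(0)<\infty,\qquad p_0\not\equiv0.
\end{equation}
Two exponents govern the estimates:
\begin{equation}\label{exps}
\sigma=\min\{2,n(\gamma-1)\},\qquad\beta=\frac{\sigma}{\gamma-1}=\min\Big\{n,\frac2{\gamma-1}\Big\}.
\end{equation}
If $\sigma<2$, then $\beta=n$. Hence
\begin{equation}\label{gap}
\beta>(1-\sigma)_+\qquad\text{and}\qquad\beta>n(1-\sigma/2).
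\end{equation}

In the viscous case we impose the far-field conditions
\begin{equation}\label{decay}
\left\{\begin{aligned}
&|u|+|x|^n|\nabla u|+\cK|x|^{n-1}|\nabla\theta|\ \text{ is bounded on }\R^n\times[0,T],\\
&\text{and tends to $0$ as $|x|\to\infty$ for each }t\in(0,T].
\end{aligned}\right.
\end{equation}
These are the conditions of \cite{JWX} on $u$ and $\theta$. We have made explicit the bound on finite time intervals, which serves to justify the conservation laws used there. The pointwise decay of $\rho u$ and $p$ assumed in \cite{JWX} is not needed.

\begin{Definition}
A solution of (CNS) belongs to $\mathcal X(T)$ if $\rho,p\ge0$, $(\rho,u,p)\in C^1(\R^n\times[0,T])$, $\nabla^2u$ is continuous, and \eqref{decay} holds. If $\cK>0$, we also require that $\theta\ge0$ is $C^1$ and that $\nabla^2\theta$ is continuous. The class $\mathcal Y(T)$ for (ICNS) is defined in the same way, with $\cK=0$.
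\end{Definition}

\begin{Definition}
A solution of \eqref{Euler} belongs to $\mathcal W(T)$ if $w\ge0$ and $(w,u,s)$ is bounded and $C^1$ on $\R^n\times[0,T]$.
\end{Definition}

We can now state the three theorems.

\begin{Theorem}\label{T1}
Let $n\ge1$, $\gamma>1$, $\nu>0$ and $\cK=0$. For all data satisfying \eqref{data} there is a time $T_1^*<\infty$ such that (CNS) has no solution in $\mathcal X(T_1^*)$. Likewise, (ICNS) has no solution in $\mathcal Y(T_1^*)$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $n\ge1$, $\gamma>1$, $\nu>0$ and $\cK>0$. For all data satisfying \eqref{data} and
\begin{equation}\label{ent0}
\int\rho_0\big(|\log\rho_0|+|\log\theta_0|\big)dx<\infty
\end{equation}
there is a time $T_2^*<\infty$ such that (CNS) has no solution in $\mathcal X(T_2^*)$.
\end{Theorem}

\begin{Theorem}\label{T3}
Let $k=[n/2]+2$. Suppose that $(w_0,u_0)\in H^k(\R^n)$, $\sup_z\|s_0\|_{H^k(B_1(z))}<\infty$, $\rho_0\not\equiv0$ and $G(0)<\infty$. Assume one of the following:
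\begin{itemize}
\item[(i)] $n\ge2$ and $1<\gamma\le2$;
\item[(ii)] $n\ge1$, $\gamma>2$, $(w_0,u_0)\in H^{2k}(\R^n)$ and $\nabla u_0=O(|x|^{-3/2})$;
\item[(iii)] $n=1$, $\gamma>1$ and $s_0'\in L^1(\R)$.
\end{itemize}
Then there is a time $T_3^*<\infty$ such that \eqref{Euler} has no solution in $\mathcal W(T_3^*)$.
\end{Theorem}

For comparison, the hypothesis of \cite[Theorem 2.1]{JWX} reads, in our notation,
\begin{equation}\label{old}
E(0)^{\sigma/2}J(0)<C_*:=\frac{e^{\inf s_0}}{\gamma-1}|B_1|^{1-\gamma}\Big(\frac M2\Big)^{\gamma+\sigma/2},\qquad1<\gamma\le1+\frac2n.
\end{equation}
The hypothesis of \cite[Theorem 2.2]{JWX} is the case $s_0=0$.

\begin{Proposition}\label{empty}
No data satisfy both \eqref{data} and \eqref{old}.
\end{Proposition}

\begin{Remark}
If $(w_0,u_0,s_0-\bar s)\in H^m$ with $m\ge k$ and $\bar s$ constant, then \eqref{Euler} has a local $H^m$ solution \cite{Ka,MUK}. Theorem \ref{T3} shows that its $H^m$ norm blows up in finite time. For $n\ge2$, case (i) contains the whole range of $\gamma$ in \eqref{old}, and the decay in (ii) is weaker than that in \eqref{decay}. So for $n\ge2$ and $H^\infty$ data with the decay of \cite{JWX}, every $\gamma>1$ is covered. Case (iii) is included for completeness; for isentropic flow it is essentially known \cite{CPZ,CCZ}.
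\end{Remark}

\begin{Remark}
Theorems \ref{T1} and \ref{T2} include the Stokes relation $\zeta=0$ when $n\ge2$. Condition \eqref{ent0} is weaker than the bound $\inf s_0>-\infty$ of \cite{Ro,JWX}. Indeed, that bound and \eqref{data} give $\rho_0\in L^\gamma$, hence $\rho_0\log\rho_0\in L^1$, and also $(\gamma-1)\log\rho_0-C\le\log\theta_0\le\theta_0$.
\end{Remark}

\begin{Remark}\label{sharp}
In Theorem \ref{T1}, the condition $\nabla u=o(|x|^{-n})$ cannot in general be relaxed to $\nabla u=O(|x|^{-n})$. Take (ICNS) with $n=3$, $\mu>0$, $u_0=0$, and $\rho_0=\eps\exp(-1/(1-|x|^2))$ in $B_1$, extended by zero. For small $\eps$, \cite[Theorem 1.1]{HLX} gives a unique global solution. It is classical for $t>0$, and $u\in C([0,T];L^6)$, $\nabla u\in C([0,T];H^2)$ for all $T$. By uniqueness it is radial, and $\rho$ has compact support. Outside a ball we have $\nabla\dv u=0$, so $u=a(t)x/|x|^3$ with $a$ locally bounded.
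\end{Remark}

\begin{Remark}
As in \cite{Ro,JWX}, the viscous theorems assert that no solution stays in the given class. A solution may leave it by losing its decay rather than its smoothness, possibly at once; compare Remark \ref{sharp} and \cite{LWX}. For the Euler equations, we do not know whether the additional assumptions in (ii) and (iii) can be dropped. Nor do we treat data that are only $C^1$ or have unbounded entropy. The density-dependent viscosities of \cite{JWX} are not considered here.
\end{Remark}

\section{The Proof of Theorem \ref{T1}}

We first collect facts valid in all three classes, under \eqref{data}. In Sections 3 and 4, the positive constants $C,C_1$ depend only on the coefficients and the initial data.

Since $u$ is bounded and $C^1$, its flow $X(\cdot,t)$ is a $C^1$ diffeomorphism of $\R^n$. Along particle paths, the Jacobian $j=\det\nabla_yX$ satisfies
\begin{equation}\label{jac}
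\partial_tj=j\dv u,\qquad\rho j=\rho_0.
\end{equation}
In $\mathcal W(T)$ the density may be merely continuous. However, $p$ is $C^1$, and \eqref{jac} and $\rho\dot u=-\nabla p$ hold, so \eqref{CNS} is valid in distributions. This is all we use.

Let $D^0u$ be the trace-free symmetric part of $\nabla u$. Then $\cT=2\mu D^0u+\zeta\dv u\,I$, so
\begin{equation}\label{Q}
Q:=\cT:\nabla u=2\mu|D^0u|^2+\zeta(\dv u)^2,\qquad|\cT|^2\le CQ.
\end{equation}
The pressure in (CNS) obeys
\begin{equation}\label{press}
\dot p+\gamma p\dv u=(\gamma-1)(Q+\cK\Delta\theta).
\end{equation}
For (ICNS) and the Euler equations the right side is zero. Set $\cD(t)=\int Q\,dx$ for (ICNS), and $\cD=0$ otherwise. The next two lemmas are essentially due to Chemin \cite{Ch} and Xin \cite{Xin}; see also \cite{Ro,JWX}.

\begin{Lemma}\label{ident}
The quantities \eqref{quant} are finite, $M$ is constant, and
\[
E'=-\cD,\qquad G'=F,\qquad F'=2E_k+nP.
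\]
In particular, $\sqrt{G(t)}\le\sqrt{G(0)}+t\sqrt{E(0)}$.
\end{Lemma}

\begin{proof}
The statements on $M$ and $G'$ follow from \eqref{jac}, because $G=\frac12\int\rho_0|X|^2dy$. Suppose that \eqref{decay} holds. Then $|x|^{n-1}|u|$ is bounded and tends to zero for each $t>0$; for $n\ge2$, integrate $\nabla u$ along rays. By dominated convergence,
\begin{equation}\label{flux}
\lim_{r\to\infty}\int_0^T\!\!\int_{r/2<|x|<2r}\Big(|\nabla u|+\frac{|u|+\cK|\nabla\theta|}{r}\Big)dx\,dt=0.
\end{equation}
In $\mathcal W(T)$ the terms estimated by \eqref{flux} are absent.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\bar u=\sup|u|$. The energy equation is the last one in \eqref{CNS}, with the extra term $-Q$ on the right for (ICNS). Test it with $\chi((|x|+\gamma\bar ut)/r)$, where $r>2\gamma\bar uT$. Since $|(\cE+p)u|\le\gamma\bar u\cE$, the time derivative of the test function absorbs the convective flux. By \eqref{flux}, we get $E(t)\le E(0)$. Now that $\cE$ is integrable, testing with $\chi_r(x)=\chi(|x|/r)$ gives $E'=-\cD$.

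Finally, test the momentum equation with $x\chi_r$. The viscous contribution is
\[
-\int\cT:\nabla(x\chi_r)\,dx=n\zeta\int u\cdot\nabla\chi_r\,dx-\int\cT:(x\otimes\nabla\chi_r)\,dx,
\]
and its time integral tends to zero by \eqref{flux}. This gives the formula for $F'$. The last claim follows from $F^2\le4GE_k$.
\end{proof}

\begin{Lemma}\label{disp}
For $0\le t\le T$,
\begin{equation}\label{dispest}
\frac12\int\rho\Big|u-\frac x\tau\Big|^2dx+\frac{P(t)}{\gamma-1}\le J(0)\tau^{-\sigma},\qquad\int_0^T\tau^\sigma\cD\,dt\le J(0).
\end{equation}
\end{Lemma}

\begin{proof}
Lemma \ref{ident} gives
\[
J'+\tau^2\cD=\big(2-n(\gamma-1)\big)\frac{\tau P}{\gamma-1}\le(2-\sigma)\frac J\tau.
\]
Thus $(\tau^{\sigma-2}J)'+\tau^\sigma\cD\le0$, and we integrate.
\end{proof}

Fix a ball $B_*$ on which $p_0\not\equiv0$, and let
\[
V(t)=|X(B_*,t)|
\]
be the volume of the gas that starts in it. We estimate $V$ from both sides.

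\medskip
\noindent{\it Step 1. Lower bound of $V(t)$}

\begin{Proposition}\label{lower}
If $\cK=0$, then $V(t)\ge C^{-1}\tau^\beta$. This includes (ICNS) and the Euler equations.
\end{Proposition}

\begin{proof}
By \eqref{jac} and \eqref{press}, $pj^\gamma$ is nondecreasing along particle paths. Therefore
\[
0<\int_{B_*}p_0^{1/\gamma}dy\le\int_{X(B_*,t)}p^{1/\gamma}dx\le P(t)^{1/\gamma}V(t)^{1-1/\gamma}.
\]
Now use \eqref{dispest}.
\end{proof}

\noindent{\it Step 2. Upper bound of $V(t)$}

\medskip
Let $\nu>0$. By \eqref{decay}, $\nabla u\in L^\infty(0,T;L^2)$. The identity $\dv\dv\cT=\nu\Delta\dv u$ gives
\begin{equation}\label{CZ}
\nu\dv u=\mathcal R\cT,\qquad\mathcal R=\Delta^{-1}\dv\dv.
\end{equation}
The Calder\'on--Zygmund operator $\mathcal R$ is bounded on $L^q$ for $1<q<\infty$.

\begin{Proposition}\label{upper}
Let $\nu>0$ and $\cK=0$. If $S\ge1$ and $2S-1\le T$, then for (CNS) and (ICNS)
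\[
\sqrt{V(2S-1)}\le\sqrt{V(S-1)}+CS^{(1-\sigma)/2}.
\]
\end{Proposition}

\begin{proof}
Let $I=[S-1,2S-1]$, and recall that $V'=\int_{X(B_*,t)}\dv u\,dx$.

For (ICNS), \eqref{Q} and \eqref{CZ} give $V'\le C\sqrt{V\cD}$. By \eqref{dispest}, $\int_I\sqrt\cD\,dt\le CS^{(1-\sigma)/2}$, which proves the claim.

For (CNS) we renormalize the pressure equation, in the manner of DiPerna and Lions (see \cite{Li}). Put $L=(\gamma-1)J(0)S^{1-\sigma}$, so that $SP(t)\le L$ on $I$. Define
\[
b(p)=\frac\gamma S\Big[(1+Sp)^{1/\gamma}-1\Big],\qquad g=1-b'(p),\qquad W(t)^2=\int b'(p)Q\,dx.
\]
Here $b'(p)=(1+Sp)^{-(\gamma-1)/\gamma}$. Hence $0\le b\le p$, $0\le g\le\min\{1,Sp\}$ and $\gamma pb'-b=\gamma g/S$. Equation \eqref{press} becomes
\begin{equation}\label{renorm}
\partial_tb(p)+\dv(b(p)u)=(\gamma-1)b'(p)Q-\frac\gamma Sg\dv u.
\end{equation}

We claim that for $t\in I$ and every integrable $f$ with $0\le f\le1$,
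\begin{equation}\label{key}
\int f|\dv u|\,dx\le CW(t)\big(L+\|f\|_{L^1}\big)^{1/2}.
\end{equation}
Let $\cT_1$ and $\cT_2$ be the restrictions of $\cT$ to $\{Sp\le1\}$ and $\{Sp>1\}$. By \eqref{Q},
\[
|\cT_1|\le C(b'Q)^{1/2},\qquad|\cT_2|\le C(b'Q)^{1/2}(Sp)^{\frac{\gamma-1}{2\gamma}}.
\]
With $q=2\gamma/(2\gamma-1)$, H\"older's inequality gives $\|\cT_1\|_{L^2}\le CW$ and $\|\cT_2\|_{L^q}\le CWL^{\frac{\gamma-1}{2\gamma}}$. By \eqref{CZ}, the left side of \eqref{key} is at most
\[
CW\Big(\|f\|_{L^2}+\|f\|_{L^{2\gamma}}L^{\frac{\gamma-1}{2\gamma}}\Big)\le CW\Big(\|f\|_{L^1}^{\frac12}+\|f\|_{L^1}^{\frac1{2\gamma}}L^{\frac12-\frac1{2\gamma}}\Big).
\]
This proves \eqref{key}.

Integrate \eqref{renorm} over $\R^n\times I$. There is no flux at infinity, because $b\le p$ and $u$ is bounded. Using \eqref{key} with $f=g$ and $\|g\|_{L^1}\le L$, we find
\[
(\gamma-1)\int_IW^2dt\le\frac LS+\frac{C\sqrt L}{S}\int_IW\,dt\le\frac LS+C\Big(\frac LS\int_IW^2dt\Big)^{1/2}.
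\]
So $\int_IW^2dt\le CL/S$ and $\int_IW\,dt\le C\sqrt L$. Next take for $f$ the indicator function of $X(B_*,t)$. Then $V'\le CW\sqrt{L+V}$, and hence
\[
\sqrt{L+V(2S-1)}\le\sqrt{L+V(S-1)}+C\sqrt L.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $i\ge1$ be an integer with $2^i-1\le T$. Sum Proposition \ref{upper} over $S=1,2,\dots,2^{i-1}$ and compare with Proposition \ref{lower}:
\[
C^{-1}2^{i\beta}\le V(2^i-1)\le Ci^2\,2^{i(1-\sigma)_+}.
\]
By \eqref{gap}, this bounds $i$, and therefore $T$, in terms of the data.
\end{proof}

\begin{Remark}
For (CNS) with $\cK=0$, $\zeta>0$ and bounded $p_0$, there is a simple explicit bound. Completing the square in \eqref{press} gives $\dot p\ge-Kp^2$ with $K=\gamma^2/(4(\gamma-1)\zeta)$. Thus $pj\ge p_0^{1/\gamma}p^{1-1/\gamma}\ge p_0(1+Kp_0t)^{-1+1/\gamma}$. Integrating in $y$ and using \eqref{dispest}, we obtain
\[
(1+T)^{\sigma-1+1/\gamma}\le\frac{(\gamma-1)J(0)}{P(0)}\max\{1,K\sup p_0\}^{1-1/\gamma}.
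\]
The exponent on the left is positive for all $n$ and $\gamma$.
\end{Remark}

\begin{proof}[\bf Proof of Proposition \ref{empty}]
All quantities are taken at $t=0$, and $E_i=P/(\gamma-1)$. Since $F^2\le4GE_k$,
\[
EJ=GE_i+\Big(GE_k-\frac{F^2}4\Big)+\Big(E-\frac F2\Big)^2\ge GE_i.
\]
Also $J\ge E_i$ and $\sigma\le2$. Therefore
\[
E^{\sigma/2}J=(EJ)^{\sigma/2}J^{1-\sigma/2}\ge G^{\sigma/2}E_i.
\]
It remains to show that $G^{\sigma/2}E_i\ge C_*$. This is \cite[Proposition 3.1]{JWX}; we verify the constant. Since $\gamma\le1+\frac2n$,
\[
\int(1-|x|^2)_+^{\frac\gamma{\gamma-1}}dx\le\int(1-|x|^2)_+^{1+\frac n2}dx=|B_1|\Big(1+\frac n2\Big)\int_0^1(z-z^2)^{\frac n2}dz\le2^{-\frac n2}|B_1|.
\]
In the last step, the integral is $\pi/8$ for $n=1$ and at most $2^{-n}$ for $n\ge2$. With $r^2=4G/M$, H\"older's inequality now gives
\[
\Big(\frac M2\Big)^\gamma\le\Big(\int\rho\Big(1-\frac{|x|^2}{r^2}\Big)_+dx\Big)^\gamma\le|B_1|^{\gamma-1}\Big(\frac{2G}M\Big)^{\sigma/2}\int\rho^\gamma dx.
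\]
As $P\ge e^{\inf s_0}\int\rho^\gamma dx$, the claim follows.
\end{proof}

\section{The Proof of Theorem \ref{T2}}

With heat conduction, the entropy of a particle need not increase. We therefore replace $\log V$ by
\[
\cH(t)=-\frac1M\int\rho\log\rho\,dx=\cH(0)+\frac1M\int\rho_0\log j\,dy.
\]
It is finite by \eqref{ent0}, and $M\cH'=\int\rho\dv u\,dx$. The entropy production is
\[
\Sigma(t)=\sup_{\eps>0}\Sigma_\eps(t),\qquad\Sigma_\eps(t)=\int\Big(\frac Q{\theta+\eps}+\cK\frac{|\nabla\theta|^2}{(\theta+\eps)^2}\Big)dx.
\]
Below, ``$t$ large'' means larger than a constant depending only on the coefficients and the data.

\medskip
\noindent{\it Step 1. The entropy balance}

\begin{Lemma}\label{entropy}
For $0\le t\le T$,
\begin{equation}\label{entbd}
\cH(t)\ge\beta\log\tau-C,\qquad\int_0^t\Sigma\,dt'\le C\log(2+t).
\end{equation}
Moreover, if $\Phi\ge0$ is measurable and $\int\rho\Phi\,dx\le C_1$ at time $t$, then
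\begin{equation}\label{gibbs}
\int e^{-\Phi}dx\ge C^{-1}\tau^\beta,
\end{equation}
where $C$ depends also on $C_1$.
\end{Lemma}

\begin{proof}
Let $\ell=\log(\theta+\eps)$. Equation \eqref{press} gives
\[
\frac{\partial_t(\rho\ell)+\dv(\rho\ell u)}{\gamma-1}+\frac{\rho\theta}{\theta+\eps}\dv u=\frac Q{\theta+\eps}+\cK|\nabla\ell|^2+\cK\Delta\ell.
\]
For fixed $\eps$, the function $\rho\ell$ is integrable and $|\nabla\ell|\le|\nabla\theta|/\eps$. Test with $\chi_r$ and use \eqref{flux}. Then
\[
\frac1{\gamma-1}\int\rho\ell\,dx\,\Big|_0^t+\int_0^t\!\!\int\frac{\rho\theta}{\theta+\eps}\dv u\,dx\,dt'=\int_0^t\Sigma_\eps\,dt'.
\]
Since $\dv u$ is bounded, this identity and \eqref{ent0} bound $\int\rho\ell\,dx$ from below uniformly in $\eps$. So at each time $\theta>0$ almost everywhere on $\{\rho>0\}$. Letting $\eps\to0$, we get
\[
\frac1{\gamma-1}\int\rho\log\theta\,dx\,\Big|_0^t+M\big(\cH(t)-\cH(0)\big)=\int_0^t\Sigma\,dt'.
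\]
By Jensen's inequality and \eqref{dispest}, $\int\rho\log\theta\,dx\le M\log(P/M)\le C-M\sigma\log\tau$. Hence
\begin{equation}\label{e1}
\beta\log\tau+\frac1M\int_0^t\Sigma\,dt'\le\cH(t)+C.
\end{equation}
Jensen's inequality for $\log(e^{-\Phi}/\rho)$ and the probability measure $\rho\,dx/M$ also gives
\begin{equation}\label{e2}
\cH(t)\le\frac1M\int\rho\Phi\,dx+\log\Big(\frac1M\int e^{-\Phi}dx\Big).
\end{equation}
The choice $\Phi=|x|^2/\tau^2$ and Lemma \ref{ident} yield $\cH(t)\le n\log\tau+C$. All the claims now follow from \eqref{e1} and \eqref{e2}.
\end{proof}

Since $\nu>0$, either $\zeta>0$, or $\mu>0$ and $n\ge2$. We treat these cases separately.

\medskip
\noindent{\it Step 2. Bulk viscosity}

\begin{Proposition}\label{bulk}
If $\zeta>0$, then $\cH(t)\le(1-\sigma)_+\log\tau+2\log\log(3+t)+C$.
\end{Proposition}

\begin{proof}
Fix $t$ and put $\eps=\tau^{-2}$. Along the path starting at $y$, define
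\[
a_1(y)=\int_0^t\frac{(\dv u)^2}{\theta+\eps}\,j\,dt',\qquad a_2(y)=\int_0^t(\theta+\eps)\,dt'.
\]
By \eqref{Q}, \eqref{entbd} and \eqref{dispest},
\[
\int a_1\,dy\le C\log(2+t),\qquad\int\rho_0a_2\,dy\le C\tau^{(1-\sigma)_+}\log(2+t).
\]
Since $\partial_t\sqrt j=\frac12\sqrt j\dv u$, we have $\sqrt{j(y,t)}\le1+\sqrt{a_1a_2}$. Where $\rho_0>0$, it follows that
\[
j\le(1+a_1)(1+a_2)\le(1+\rho_0)(1+a_1/\rho_0)(1+a_2).
\]
Take logarithms and apply Jensen's inequality:
\[
\frac1M\int\rho_0\log j\,dy\le C+\log\Big(1+\frac1M\int a_1\,dy\Big)+\log\Big(1+\frac1M\int\rho_0a_2\,dy\Big).\qedhere
\]
\end{proof}

\noindent{\it Step 3. Shear viscosity}

\medskip
When $\zeta=0$, a uniform expansion produces no entropy, so we must use the decay of $u$. The tool is a weighted trace-free Korn inequality. Its proof is a nonlinear variant of the classical integration by parts.

\begin{Lemma}\label{korn}
Let $n\ge2$. Let $U\in C^2(\R^n;\R^n)$ satisfy $\nabla U=O(|x|^{-n})$, and let $\vartheta\in C^1(\R^n)$ satisfy $\inf\vartheta>0$. Then $\delta=\vartheta/(\vartheta+|U|^2)$ satisfies
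\[
\int\Big(\frac{\vartheta|\nabla U|^2}{(\vartheta+|U|^2)^2}+|\nabla\delta|^2\Big)dx\le C(n)\int\Big(\frac{|D^0U|^2}{\vartheta}+\frac{|\nabla\vartheta|^2}{\vartheta^2}\Big)dx.
\]
\end{Lemma}

\begin{proof}
Write $A_{il}=\partial_lU_i$, and set
\[
f=\frac1{\vartheta+|U|^2},\qquad v=\sqrt f\,U,\qquad Z=AU-(\tr A)U.
\]
Then $\delta=f\vartheta=1-|v|^2$ and $\dv Z=\tr A^2-(\tr A)^2$. Consequently
\begin{equation}\label{null}
\dv(fZ)=-f\Psi(A)-f^2\nabla\vartheta\cdot Z,
\end{equation}
where $\Psi$ is the quadratic form
\[
\Psi(A)=(\tr A)^2-\tr A^2+2\,v\cdot A^2v-2(\tr A)\,v\cdot Av.
\]
Decompose $A=B+D^0U$, with $B=aI+\Omega$ and $\Omega$ antisymmetric. In the Frobenius norm, $|\Omega v|^2\le\frac12|\Omega|^2|v|^2$. As $n\ge2$, we get
\[
\Psi(B)=(n-1)(n-2|v|^2)a^2+|\Omega|^2-2|\Omega v|^2\ge\delta(na^2+|\Omega|^2)=\delta|B|^2.
\]
The coefficients of $\Psi$ are bounded, so
\[
\Psi(A)\ge\delta|B|^2-C|B||D^0U|-C|D^0U|^2\ge\frac\delta2|A|^2-\frac C\delta|D^0U|^2.
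\]
Moreover,
\[
f^2|\nabla\vartheta||Z|\le Cf^{3/2}|\nabla\vartheta||A|\le C\sqrt{f\delta}\,|A|\frac{|\nabla\vartheta|}{\vartheta}.
\]
Insert these bounds in \eqref{null} and use $f/\delta=1/\vartheta$. This gives
\[
\frac14f\delta|A|^2\le C\frac{|D^0U|^2}\vartheta+C\frac{|\nabla\vartheta|^2}{\vartheta^2}-\dv(fZ).
\]
Since $|fZ|\le C\vartheta^{-1/2}|A|=O(|x|^{-n})$, the flux of $fZ$ through large spheres tends to zero. This bounds the first term in the lemma. The second is then controlled by
\[
|\nabla\delta|=f^2\big||U|^2\nabla\vartheta-2\vartheta A^tU\big|\le\frac{|\nabla\vartheta|}\vartheta+\sqrt{f\delta}\,|A|.\qedhere
\]
\end{proof}

\begin{Proposition}\label{shear}
If $\mu>0$ and $n\ge2$, then $\Sigma(t)>\tau^{-1/2}$ for all large $t\le T$.
\end{Proposition}

\begin{proof}
Suppose that $\Sigma(t)\le\tau^{-1/2}$. For $\xi\in\R^n$ put
\[
\vartheta=\theta+\tau^{-2},\qquad\delta_\xi=\frac{\vartheta}{\vartheta+|u-\xi|^2},\qquad O_\xi=\{|x|\le\tau^2:\ \delta_\xi\le1/4\}.
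\]
Roughly speaking, $O_\xi$ is the supersonic region in the frame moving with velocity $\xi$. Lemma \ref{korn} with $U=u-\xi$ gives
\begin{equation}\label{small}
\|\nabla\delta_\xi\|_{L^2}\le C\tau^{-1/4}\qquad\text{for all }\xi.
\end{equation}

We first show that $|O_\xi|\ge1$ for large $t$, uniformly in $\xi$. Let
\[
\Phi=\frac{|x|^2}{\tau^2}+\tau^\sigma\Big|\frac x\tau-\xi\Big|^2\mathbf 1_{\{\delta_\xi>1/4\}}.
\]
Where $\delta_\xi>1/4$ we have $|u-\xi|^2<3\vartheta$, and so $|x/\tau-\xi|^2\le2|u-x/\tau|^2+6\vartheta$. Lemmas \ref{ident} and \ref{disp} show that $\int\rho\Phi\,dx\le C_1$, independently of $\xi$. By \eqref{gibbs},
\[
C^{-1}\tau^\beta\le|O_\xi|+\int_{|x|>\tau^2}e^{-|x|^2/\tau^2}dx+\int e^{-\tau^\sigma|x/\tau-\xi|^2}dx\le|O_\xi|+C\tau^{n(1-\sigma/2)}.
\]
The claim follows from \eqref{gap}.

Let $n\ge3$. The function $1-\delta_0\le\tau^2|u|^2$ vanishes at infinity, and it is at least $3/4$ on $O_0$. The Sobolev inequality and \eqref{small} give $3/4\le C\tau^{-1/4}$, which fails for large $t$.

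Let $n=2$, and write $B=\{|x|\le\tau^2\}$. Apply \eqref{gibbs} with $\Phi=|x|^2/\tau^2+|u|^2$. It shows that $\{x\in B:|u|\le\tau\}$ has measure at least $1$ for large $t$. The disc of radius $\tau$ is covered by $C\tau^4$ discs of radius $1/\tau$. Hence there is $\xi$ such that
\[
O'=\{x\in B:|u-\xi|\le1/\tau\}\quad\text{satisfies}\quad|O'|\ge C^{-1}\tau^{-4}.
\]
We have $\delta_\xi\ge1/2$ on $O'$ and $\delta_\xi\le1/4$ on $O_\xi$. On one of these two sets, $\delta_\xi$ differs by at least $1/8$ from its mean $\bar\delta$ over $B$. The scale-invariant Sobolev--Poincar\'e inequality on a disc now gives
\[
C^{-1}\tau^{-8}\le\frac1{|B|}\int_B|\delta_\xi-\bar\delta|^{40}dx\le C\|\nabla\delta_\xi\|_{L^2}^{40}\le C\tau^{-10}.
\]
This also fails for large $t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
If $\zeta>0$, Proposition \ref{bulk} contradicts the first inequality in \eqref{entbd} for large $t$, by \eqref{gap}. Otherwise $\mu>0$ and $n\ge2$. Proposition \ref{shear} then gives $\int_0^T\Sigma\,dt\ge2\sqrt T-C$, which contradicts the second inequality in \eqref{entbd} for large $T$.
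\end{proof}

\section{The Proof of Theorem \ref{T3}}

Suppose that a solution exists in $\mathcal W(T)$ for every $T$. The hypotheses imply \eqref{data}, since $\rho_0$, $u_0$ and $p_0/\rho_0$ are bounded. So Lemmas \ref{ident} and \ref{disp} and Proposition \ref{lower} apply.

We use the standard local theory of symmetric hyperbolic systems \cite{Ka,Ma} in the following form. For each $L>0$ there are $t_0,C_0>0$ such that data for \eqref{Euler} of $H^k$ norm at most $L$ give a $C^1$ solution on $\R^n\times[0,t_0]$. This solution and its spatial gradient are bounded by $C_0$.

For $z,\xi\in\R^n$ define
\[
N(z,\xi)=\|(w_0,u_0-\xi)\|_{H^k(B_4(z))}.
\]
The next lemma says that the gas near $z$ moves almost rigidly for a time of order $1/N$, whatever happens elsewhere.

\begin{Lemma}\label{frozen}
There is $\eps_0>0$, depending only on $n$, $\gamma$ and the assumed bound on $s_0$, with the following property. If $TN(z,\xi)\le\eps_0$, then
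\begin{equation}\label{fro}
|u-\xi|\le\frac1T,\qquad|\nabla u|\le\frac1{4T}\qquad\text{for }0\le t\le T,\quad|x-z-t\xi|\le2.
\end{equation}
In particular, a particle path that meets the segment $\{(z+t\xi,t):0\le t\le T\}$ stays within distance $1$ of $z+t\xi$ for all $t\in[0,T]$.
\end{Lemma}

\begin{proof}
By Galilean invariance, we may take $z=\xi=0$. For $\Lambda>0$, the system \eqref{Euler} is invariant under
\[
(w,u,s)(x,t)\mapsto(\Lambda w,\Lambda u,s)(x,\Lambda t).
\]
Let $\Lambda=T/\eps_0$, and fix $0\le\phi\in C_c^\infty(B_4)$ with $\phi=1$ on $B_3$. Since $\Lambda N\le1$, the data $\phi\,(\Lambda w_0,\Lambda u_0,s_0)$ have $H^k$ norm at most a constant $L$ that does not depend on $\eps_0$. Choose $\eps_0\le t_0$, solve on $[0,\eps_0]$, and undo the scaling. We obtain a solution $\tilde Y=(\tilde w,\tilde u,\tilde s)$ on $[0,T]$ with the given data in $B_3$. It satisfies
\[
|\tilde u|+\tilde c+|\nabla\tilde u|\le\frac{C(L)\eps_0}{T}\le\frac1{4T},
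\]
provided $\eps_0$ is small enough.

Write \eqref{Euler} as $A_0(Y)\partial_tY+\sum_iA_i(Y)\partial_iY=0$ for $Y=(w,u,s)$, with symmetric matrices and $A_0>0$. Both solutions are $C^1$ on the compact truncated cone $\{|x|\le3-t/T,\ 0\le t\le T\}$. There the difference $Z=Y-\tilde Y$ satisfies
\[
A_0(\tilde Y)\partial_tZ+\sum_iA_i(\tilde Y)\partial_iZ=O(|Z|).
\]
The characteristic speeds of this linear system are at most $|\tilde u|+\tilde c<1/T$ in absolute value. So the energy flux through the lateral boundary has the favourable sign, and Gronwall's inequality gives $Z=0$ in the cone. This proves \eqref{fro}. The last assertion follows from the first bound in \eqref{fro}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}, case (i)]
Let $z\in X(B_*,T)$. If $TN(z,0)\le\eps_0$, Lemma \ref{frozen} shows that $z$ lies within distance $1$ of $B_*$. Therefore
\[
V(T)\le C+\big|\{z:N(z,0)>\eps_0/T\}\big|.
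\]
By Fubini's theorem, $\int N(z,0)^2dz=|B_4|\,\|(w_0,u_0)\|_{H^k}^2<\infty$. Dominated convergence then gives
\[
V(T)=o(T^2)\qquad\text{as }T\to\infty.
\]
But $\beta\ge2$ when $n\ge2$ and $\gamma\le2$. This contradicts Proposition \ref{lower}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}, case (ii)]
We find large spheres that confine the gas. They play the role of the vacuum boundary in \cite{MUK,XY}.

Since $\gamma>2$ and $w_0,s_0$ are bounded, $w_0^2\le Cw_0^{2/(\gamma-1)}\le C\rho_0$. Thus $|x|w_0\in L^2$, and
\[
\eta(R)=\int_{||x|-R|<4}\Big(|x|^2w_0^2+\sum_{|\alpha|\le2k}|\partial^\alpha(w_0,u_0)|^2\Big)dx+\int_{|x|=R}p_0\,dS
\]
is integrable on $(0,\infty)$. So $R\eta(R)\to0$ along a sequence $R\to\infty$. All limits below are taken along this sequence.

Let $|z|=R$ and $\xi=u_0(z)$. The decay of $\nabla u_0$ and the bound $|\xi|\le C\eta^{1/2}$, which follows from Sobolev embedding, give
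\[
\|(w_0,u_0-\xi)\|_{L^2(B_4(z))}\le CR^{-3/2},\qquad\|(w_0,u_0-\xi)\|_{H^{2k}(B_4(z))}\le C\eta^{1/2}.
\]
By interpolation, $RN(z,\xi)\le C(R\eta)^{1/4}\to0$, uniformly in $z$.

Fix $K>0$ and put $T=KR$. For large $R$, Lemma \ref{frozen} applies at every point of $\partial B_R$. Along the paths starting on this sphere, for $0\le t\le T$, we therefore have
\[
|u|=o(1),\qquad|X|\le2R,\qquad|\nabla_yX-I|\le e^{1/4}-1<\tfrac12,\qquad p=p_0j^{-\gamma}\le Cp_0.
\]
The bounded domain $\Omega_t=X(B_R,t)$ consequently satisfies
\[
\Omega_t\subset B_{2R},\qquad\int_{\partial\Omega_t}p\,dS\le C\eta(R)=o(1/R).
\]
Let $E_R=\int_{\Omega_t}\cE\,dx$ and $F_R=\int_{\Omega_t}\rho u\cdot x\,dx$. With $\mathbf n$ the outer normal,
\[
E_R'=-\int_{\partial\Omega_t}p\,u\cdot\mathbf n\,dS,\qquad
F_R'=\int_{\Omega_t}(\rho|u|^2+np)\,dx-\int_{\partial\Omega_t}p\,x\cdot\mathbf n\,dS.
\]
The first identity gives $E_R=E(0)+o(1)$ uniformly on $[0,T]$. Since $\rho|u|^2+np\ge\sigma\cE$, the second gives $F_R'\ge\sigma E(0)/2$ for large $R$. On the other hand, $|F_R|\le2R\sqrt{2ME_R}\le4R\sqrt{ME(0)}$. Hence
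\[
\tfrac12\sigma E(0)KR\le8R\sqrt{ME(0)}.
\]
This is false if $K$ is chosen large enough.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}, case (iii)]
We localize the bound on Riemann variables of Chen, Young and Zhang \cite{CYZ} to the far field. Let $r_\pm=u\pm\frac{2c}{\gamma-1}$ and $D_\pm=\partial_t+(u\pm c)\partial_x$. The system \eqref{Euler} implies
\begin{equation}\label{riem}
D_\pm r_\pm=\pm\frac{r_+-r_-}{4\gamma}D_\pm s.
\end{equation}
Given $\eps>0$, choose $R$ so that $|r_\pm(x,0)|\le\eps$ for $|x|\ge R$ and $\int_{|x|\ge R}|s_0'|\,dx\le\gamma$. Let $\psi(t)$ solve $\psi'=(u+c)(\psi,t)$ with $\psi(0)=R$, and put $\mathcal O=\{x\ge\psi(t),\ 0\le t\le T\}$.

By comparison, the backward characteristics and particle paths from a point of $\mathcal O$ remain in $\mathcal O$. Hence the label $y=X(\cdot,t)^{-1}(x)$ is at least $R$ in $\mathcal O$. It is monotone along each characteristic, because $D_\pm y=\pm c\,\partial_xy$. As $s=s_0(y)$, we get $\int|D_\pm s|\,dt\le\gamma$ along characteristics in $\mathcal O$.

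Let $m=\sup_{\mathcal O}\max\{|r_+|,|r_-|\}$, which is finite. Integrating \eqref{riem} gives $m\le\eps+m/2$. So $|u|+c\le C\eps$ in $\mathcal O$ and $\psi(t)\le R+C\eps t$, where $C$ depends only on $\gamma$. The same argument applies on the left, and $T$ is arbitrary. Thus $|u|\le C\eps$ whenever $|x|\ge R+C\eps t$. It follows that, everywhere,
\[
|u|\le\Big|u-\frac x\tau\Big|+\frac R\tau+C\eps.
\]
By \eqref{dispest}, $E(0)=\lim_{t\to\infty}E(t)\le CM\eps^2$. Since $\eps$ is arbitrary, this contradicts $E(0)>0$.
\end{proof}

\end{document}
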